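\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Myers-Nakai theorem under the optimal hypothesis]{The Myers-Nakai theorem for Banach-Finsler manifolds under the optimal hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $C_b^k(M)$ be the algebra of bounded $C^k$ functions with bounded first derivative on a Banach-Finsler manifold $M$. We prove that it determines the weak Finsler structure of the manifolds modeled on a Banach space $X$ if and only if $X$ has a Lipschitz $C^k$ bump function. This removes completeness, uniform bumpability and admissibility from a theorem of Jaramillo, Jim\'enez-Sevilla and S\'anchez-Gonz\'alez. We also show that: (i) the metric of $C_b^k(M)$ suffices, without the algebraic operations; (ii) the ring $C_b^k(M)$, without the norm, determines $M$ up to a bi-Lipschitz weak $C^k$ diffeomorphism; (iii) both facts hold for submanifolds of arbitrary weakly compactly generated spaces, where there may be no bump function; and (iv) the word ``weak'' cannot be omitted for any finite $k$.
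\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

This paper asks when a Finsler manifold $M$ can be recovered from the space $C_b^k(M)$ of bounded real $C^k$ functions on $M$ with bounded first derivative. Questions of this kind descend from the Banach-Stone theorem, which recovers a compact space $K$ from the Banach space $C(K)$. They are surveyed in \cite{GJ}.

S. B. Myers \cite{Myers} recovered a compact Riemannian manifold from the normed algebra $C_b^1(M)$, and M. Nakai \cite{Nakai} treated all Riemannian manifolds of finite dimension. M. I. Garrido, J. A. Jaramillo and Y. C. Rangel extended their result to complete Riemannian manifolds of infinite dimension \cite{GJR09} (see also \cite{JS}) and to complete Finsler manifolds of finite dimension \cite{GJR10,GJR13}. More recent work \cite{DJV,V,DCJV} concerns asymmetric structures, which we do not consider. For Banach-Finsler manifolds, the most general result known to us is due to J. A. Jaramillo, M. Jim\'enez-Sevilla and L. S\'anchez-Gonz\'alez \cite[Theorem 2.3]{JJS}. They show that every isometric algebra isomorphism $C_b^k(N)\to C_b^k(M)$ is induced by a weak $C^k$ Finsler isometry, under three assumptions on both manifolds:
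\begin{itemize}
\item they are complete;
\item they are $C^k$ uniformly bumpable, that is, each ball of radius $\delta<\delta_0$ carries a $C^k$ bump with value $1$ at its center and Lipschitz constant at most $R/\delta$, where $\delta_0$ and $R$ are fixed;
\item their model spaces are $k$-admissible, that is, each equivalent norm can be uniformly approximated near its unit ball by $C^k$ functions with Lipschitz constant close to $1$.
\end{itemize}
The second assumption implies that the model spaces have Lipschitz $C^k$ bump functions.

We show that this last property is enough by itself (Theorem \ref{main}), and that the conclusion fails on \emph{every} model space without it (Theorem \ref{iff}). Moreover, the isometry between the function spaces need not be multiplicative, and their norm may be any absolute combination of $\|f\|_\infty$ and $\|df\|_\infty$. We also describe all ring isomorphisms, and we cover submanifolds of spaces such as $\ell_1$, $C[0,1]$ and $\ell_\infty$, which have no differentiable bump function. Isometries that are not assumed multiplicative were studied earlier for spaces of $C^1$ or Lipschitz functions on compact sets in \cite{JP}, for Lipschitz functions on general metric spaces in \cite{AD}, and, under some regularity conditions, for $C^1$ functions on compact Riemannian manifolds in \cite{Kaw}.

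In \cite{GJR09,JJS} the points of $M$ are identified as the characters with a countable neighborhood basis, and this step uses completeness. We use instead the fact that $\sqrt{f^2+g^2}$ is smooth and Lipschitz whenever $f$ and $g$ are and $g$ has no zeros, even if $\inf|g|=0$. This forces ring isomorphisms to preserve common zeros.

\smallskip

Throughout, $1\le k\le\infty$, and Banach spaces are real and nonzero. Smoothness is meant in the Fr\'echet sense. A bump function is a nonzero real function with bounded support. We write $B(x,r)$ for an open ball and $\Lip(f)\in[0,\infty]$ for the Lipschitz constant of a map. Manifolds are connected, Hausdorff, paracompact and without boundary.

\begin{defn}[\cite{Palais}]
A \textbf{$C^k$ Finsler manifold} is a $C^k$ Banach manifold $M$ with a norm $\|\cdot\|_x$ on each tangent space $T_xM$, defining its topology and subject to the following condition. Given $x_0\in M$, a chart around $x_0$ and $\eps>0$, the norms read in that chart satisfy
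\[
(1+\eps)^{-1}\|\cdot\|_{x_0}\le\|\cdot\|_x\le(1+\eps)\|\cdot\|_{x_0}
\]
for all $x$ near $x_0$.
\end{defn}

The distance $d_M(p,q)$ is the infimum of the lengths of the piecewise $C^1$ paths from $p$ to $q$. It induces the topology of $M$ \cite{Palais}. A chart $\varphi:U\to T_xM$ will be called \emph{centered} at $x$ if $\varphi(x)=0$ and $d\varphi(x)$ is the identity. The first two facts below are \cite[Lemmas 1.2 and 1.3]{JJS} (see also \cite{JS}), and the third follows by subdividing paths.

\begin{lem}\label{basic}
Let $M$ be a $C^1$ Finsler manifold.
\begin{enumerate}
\item[(i)] Every $C^1$ map $f$ from $M$ to a Finsler manifold satisfies $\Lip(f)=\sup_x\|df(x)\|$.
\item[(ii)] For every $\eps>0$, a chart centered at $x$ is $(1+\eps)$-bi-Lipschitz on some neighborhood of $x$.
\item[(iii)] A locally $L$-Lipschitz map from $M$ to a metric space is $L$-Lipschitz.
\end{enumerate}
\end{lem}

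Let $U\subset X$ and $V\subset Y$ be open subsets of Banach spaces. A map $h:U\to V$ is \emph{weakly $C^k$} if $y^*\circ h\in C^k(U)$ for all $y^*\in Y^*$. We need the following result of J. M. Guti\'errez and J. G. Llavona \cite{GL}, in which $\infty-1=\infty$.

\begin{lem}\label{weak}
If $h:U\to V$ is weakly $C^k$, then $h$ is of class $C^{k-1}$, and $f\circ h\in C^k(U)$ for every $f\in C^k(V)$.
\end{lem}

A continuous map between $C^k$ manifolds is called weakly $C^k$ if it is so when read in charts. By Lemma \ref{weak}, the choice of charts is irrelevant.

\begin{defn}[\cite{JJS}]
A bijection $h:M\to N$ between $C^k$ Finsler manifolds is
\begin{enumerate}
\item[(i)] a \textbf{weak $C^k$ diffeomorphism} if $h$ and $h^{-1}$ are weakly $C^k$;
\item[(ii)] a \textbf{weak $C^k$ Finsler isometry} if, in addition, it preserves distances;
\item[(iii)] a \textbf{$C^k$ Finsler isometry} if it is a $C^k$ diffeomorphism and every $dh(x)$ is an isometry.
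\end{enumerate}
The manifolds are \textbf{weakly $C^k$ equivalent} if there is a map as in (ii), and \textbf{$C^k$ equivalent} if there is one as in (iii).
\end{defn}

A $C^k$ diffeomorphism which preserves distances is a $C^k$ Finsler isometry \cite[Proposition 1.8]{JJS}. Hence a weak $C^k$ Finsler isometry is a $C^{k-1}$ Finsler isometry when $k\ge2$, and a $C^k$ Finsler isometry in finite dimension.

By Lemma \ref{basic}, $C_b^k(M)$ consists of the bounded Lipschitz $C^k$ functions on $M$. A norm $\nu$ on $\R^2$ is \emph{absolute} if $\nu(a,b)=\nu(|a|,|b|)$. It is then nondecreasing in $|a|$ and in $|b|$. For such a norm we put
\[
\|f\|_\nu=\nu\big(\|f\|_\infty,\Lip(f)\big),\qquad f\in C_b^k(M).
\]
The main examples are $\|f\|_\infty+\Lip(f)$ and the norm $\|f\|_{C_b^1}=\max\{\|f\|_\infty,\Lip(f)\}$ used in \cite{JJS}. When two function spaces are compared, the same $\nu$ is used for both. We close this section with a standard observation.

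\begin{lem}\label{positive}
Every ring isomorphism $T:C_b^k(N)\to C_b^k(M)$ is linear, fixes the constants, and preserves the order and the supremum norm.
\end{lem}

\begin{proof}
The map $T$ fixes the rational constants. If $f\ge0$ and $q>0$ is rational, then $f+q$ is a square in $C_b^k(N)$, so $Tf\ge-q$. Thus $T$ preserves the order, and so does $T^{-1}$. It follows that $T$ fixes all constants, and the remaining assertions are immediate.
\end{proof}

\section{A Myers-Nakai Theorem without Completeness}

We first introduce the manifolds that can be treated in the absence of bump functions.

\begin{defn}
A $C^k$ Finsler manifold $M$ is \textbf{embedded} if it is a $C^k$ submanifold of a Banach space $E$ and each $\|\cdot\|_x$ is the restriction of the norm of $E$. Submanifolds have the relative topology and complemented tangent spaces, and need not be closed.

A point of a $C^k$ Finsler manifold $M$ is a \textbf{smooth $G_\delta$ point} if it is the only common zero of some sequence in $C_b^k(M)$.
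\end{defn}

One cannot replace the sequence by a single function, since for uncountable $\Gamma$ no $C^2$ function on $c_0(\Gamma)$ has exactly one zero \cite{Hajek}. We consider two conditions on a $C^k$ Finsler manifold $M$:
\begin{enumerate}
\item[(A)] $M$ is modeled on a Banach space with a Lipschitz $C^k$ bump function.
\item[(B)] $M$ is embedded and all its points are smooth $G_\delta$ points.
\end{enumerate}

\begin{lem}\label{examples}
If $M$ satisfies \textup{(A)}, then all its points are smooth $G_\delta$ points. If $M$ is embedded in a Banach space $E$ which admits a bounded linear injection $J:E\to c_0(\Gamma)$, then $M$ satisfies \textup{(B)}.
\end{lem}

\begin{proof}
Let $x\in M$. Under (A), a rescaled bump read in a chart gives $b_n\in C_b^k(M)$ with $b_n(x)=1$ and support in $B(x,1/n)$. Take the functions $1-b_n$. In the second case, $c_0(\Gamma)$ has an equivalent $C^\infty$ norm \cite[Chapter V]{DGZ}, hence a Lipschitz $C^\infty$ bump $b$ with $b(0)=1$. Take the functions $p\mapsto 1-b(nJ(p-x))$.
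\end{proof}

Such an injection exists for every weakly compactly generated space \cite[Chapter VI]{DGZ}, in particular for separable and for reflexive spaces. It also exists for $\ell_1(\Gamma)$ and for duals of separable spaces.

\begin{thm}\label{main}
Let $M$ and $N$ be $C^k$ Finsler manifolds, not necessarily complete, each of which satisfies \textup{(A)} or \textup{(B)}.
\begin{enumerate}
\item The ring isomorphisms $T:C_b^k(N)\to C_b^k(M)$ are exactly the maps $Tf=f\circ h$, where $h:M\to N$ is a bi-Lipschitz weak $C^k$ diffeomorphism. For the norm $\|\cdot\|_{C_b^1}$ one has $\|T\|=\max\{1,\Lip(h)\}$.
\item For every absolute norm $\nu$, the surjective $\|\cdot\|_\nu$-isometries $T:C_b^k(N)\to C_b^k(M)$ are exactly the maps
\[
Tf=g+\alpha\,(f\circ h),
\]
where $g\in C_b^k(M)$, $\alpha\in\{-1,1\}$ and $h:M\to N$ is a weak $C^k$ Finsler isometry.
\end{enumerate}
In particular, $M$ and $N$ are weakly $C^k$ equivalent if and only if $C_b^k(M)$ and $C_b^k(N)$ are isometric as metric spaces.
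\end{thm}

The proof has three parts. We construct $h$ from a ring isomorphism, we establish its regularity, and we reduce isometries to ring isomorphisms. The first lemma takes the place of admissibility. Rather than smoothing the distance, it cuts off a chart over many scales, as in the familiar logarithmic cut-off.

\begin{lem}\label{charts}
Suppose that $M$ satisfies \textup{(A)} or is embedded. Given $x\in M$ and $\eps>0$, there are a Banach space $E$ and a $C^k$ map $P:M\to E$ such that:
\begin{enumerate}
\item[(a)] $\Lip(P)\le1+\eps$;
\item[(b)] $dP(x)$ is an isometry onto a complemented subspace of $E$;
\item[(c)] $P(x_i)\to P(x)$ implies $x_i\to x$;
\item[(d)] $d_M(p,q)\le(1+\eps)\|P(p)-P(q)\|$ for all $p,q$ near $x$.
\end{enumerate}
If $M$ is embedded, $P$ can be taken to be the inclusion. Under \textup{(A)}, one can take $P$ bounded by $1$ and supported in a prescribed neighborhood $W$ of $x$.
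\end{lem}

\begin{proof}
Let $\varphi:U\to Z=T_xM$ be a chart centered at $x$. Property (d) follows from (b) and Lemma \ref{basic}(ii), because $P\circ\varphi^{-1}-dP(x)$ has arbitrarily small Lipschitz constant on small balls around $0$. If $M$ is embedded, the inclusion satisfies (a), (b) and (c).

Assume (A). Translating and rescaling a bump, and composing it with a smooth real function, we get a Lipschitz $C^k$ function $b:Z\to[0,1]$ and $\sigma\in(0,1)$ such that $b(z)=1$ for $\|z\|\le\sigma$ and $b(z)=0$ for $\|z\|\ge1$. Choose $\eta>0$ with $(1+\eta)^2\le1+\eps$ and an integer $n\ge\Lip(b)/\eta$. Put
\[
\beta(z)=\frac1n\sum_{j=0}^{n-1}b(\sigma^{-j}z).
\]
The derivative of $b(\sigma^{-j}z)$ has norm at most $\sigma^{-j}\Lip(b)$, and it vanishes unless $\sigma^{j+1}<\|z\|<\sigma^j$. These shells are disjoint, so $\|z\|\,\|\beta'(z)\|\le\eta$ for all $z$. Let $c=1/\Lip(\beta)\le1$ and $E=Z\oplus_\infty\R$, and define
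\[
Q(z)=\big(\beta(z)z,\;c\beta(z)\big)\in E.
\]
Then $\|Q\|\le1$ and $\|Q'\|\le1+\eta$. Also, $Q$ vanishes outside the unit ball, and $Q(z)=(z,c)$ near $0$.

Shrink $U$ so that $\|d\varphi\|\le1+\eta$ on $U$. Take a closed neighborhood $C$ of $x$ in $M$ with $C\subset U\cap W$, and $t\in(0,1]$ with $B(0,t)\subset\varphi(C)$. Define $P=tQ(\varphi/t)$ on $U$ and $P=0$ elsewhere. This map vanishes outside $C$, so it is $C^k$, and it satisfies (a) and (b). If $P(x_i)\to P(x)=(0,tc)$, then $x_i\in U$ for large $i$, and the second coordinate gives $\beta(\varphi(x_i)/t)\to1$. The first coordinate then gives $\varphi(x_i)\to0$, which proves (c).
\end{proof}

The functions $\arctan(e^*\circ P)$, $e^*\in E^*$, belong to $C_b^k(M)$. So for $M$ as in Lemma \ref{charts}, this algebra separates points, and at each point one of its elements has nonzero derivative.

The next proposition is the step which removes completeness and uniform bumpability. Reducing countably many functions to one by a series that locally stabilizes is a device from the theory of smooth realcompactness; see \cite[Chapter IV]{KM} and \cite{GJP}.

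\begin{prop}\label{zeros}
Let $M$ and $N$ be $C^k$ Finsler manifolds, and let $T:C_b^k(N)\to C_b^k(M)$ be a ring isomorphism. Suppose that some element of $C_b^k(M)$ has nonzero derivative at $x\in M$. If $(g_n)$ is a sequence in $C_b^k(N)$ and $Tg_n(x)=0$ for all $n$, then the functions $g_n$ have a common zero.
\end{prop}

\begin{proof}
Suppose that they have none. We use Lemma \ref{positive} throughout. Fix a $C^\infty$ function $\theta:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put
\[
u_n=\theta\big(n(g_1^2+\dots+g_n^2)\big),\qquad
g=\sum_{n=1}^\infty\frac{2^{-n}}{1+\Lip(u_n)}\,u_n.
\]
Every point of $N$ has a neighborhood on which $u_n=1$ for all large $n$. Hence $g$ is $C^k$ and strictly positive. It is also bounded and Lipschitz. From $0\le u_n\le n(g_1^2+\dots+g_n^2)$ we get $Tu_n(x)=0$. The series converges uniformly, so $Tg(x)=0$.

Choose $f\in C_b^k(N)$ with $Tf(x)=0$ and $d(Tf)(x)\ne0$, and let
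\[
w=\sqrt{f^2+g^2}.
\]
This function is bounded, it is $C^k$ because $g>0$, and $\Lip(w)\le\Lip(f)+\Lip(g)$. Thus $w\in C_b^k(N)$. The identity $(Tw)^2=(Tf)^2+(Tg)^2$ gives $Tw(x)=0$. Since $w\pm f\ge0$, both $Tw+Tf$ and $Tw-Tf$ attain their minimum at $x$, and so both have zero derivative there. Subtracting, we get $d(Tf)(x)=0$, a contradiction.
\end{proof}

We now pass from common zeros to points. For other results of this type, see \cite{LT}.

\begin{prop}\label{points}
Suppose that each of $M$ and $N$ satisfies \textup{(A)} or is embedded, and let $T:C_b^k(N)\to C_b^k(M)$ be a ring isomorphism. For every smooth $G_\delta$ point $x\in M$ there is a unique $y\in N$ such that $Tf(x)=f(y)$ for all $f\in C_b^k(N)$. Moreover, $y$ is a smooth $G_\delta$ point.
\end{prop}

\begin{proof}
Choose $g_1,g_2,\dots\in C_b^k(N)$ so that $x$ is the only common zero of the functions $Tg_n$. By Proposition \ref{zeros}, the $g_n$ have a common zero. Let $y$ be any such zero, and let $f\in C_b^k(N)$. The functions $f-f(y),g_1,g_2,\dots$ vanish at $y$. By Proposition \ref{zeros} applied to $T^{-1}$, the functions $Tf-f(y),Tg_1,Tg_2,\dots$ have a common zero, which can only be $x$. Thus $Tf(x)=f(y)$. Since $C_b^k(N)$ separates points, this identity determines $y$. In particular, $y$ is the only common zero of the $g_n$.
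\end{proof}

We turn to regularity. As in \cite{GJP} and \cite[Lemma 2.5]{JJS}, weak smoothness comes from testing against coordinate functionals. Lemma \ref{charts} makes the same test yield the exact Lipschitz constant.

\begin{prop}\label{regular}
Let $M$ and $N$ be $C^k$ Finsler manifolds, where $N$ satisfies \textup{(A)} or is embedded. Let $h:M\to N$ be a map such that $f\circ h\in C_b^k(M)$ for all $f\in C_b^k(N)$. Then $h$ is locally Lipschitz and weakly $C^k$, and
\begin{equation}\label{lambda}
\Lip(h)=\Lambda:=\sup\{\Lip(f\circ h): f\in C_b^k(N),\ \|f\|_{C_b^1}\le1\}.
\end{equation}
If $h$ is a homeomorphism, this quantity is finite.
\end{prop}

\begin{proof}
Let $g:N\to\R$ be a $C^k$ function, possibly unbounded, with $\Lip(g)\le1$, and put $G=g\circ h$. The functions $\arctan G$, $\sin G$ and $\cos G$ belong to $C_b^k(M)$. Hence $G$ is $C^k$, and
\[
dG=\cos G\;d(\sin G)-\sin G\;d(\cos G)
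\]
is bounded. For $p\in M$, the function $f=\sin(g-G(p))$ satisfies $\|f\|_{C_b^1}\le1$ and $d(f\circ h)(p)=dG(p)$. So $\Lip(G)$ is finite and at most $\Lambda$.

Fix $x\in M$ and $\eps>0$, and let $P:N\to E$ be given by Lemma \ref{charts} at $y=h(x)$. By the preceding paragraph, $e^*\circ P\circ h$ is $C^k$ and Lipschitz for every $e^*\in E^*$, with constant at most $(1+\eps)\|e^*\|\Lambda$. By the uniform boundedness principle $P\circ h$ is Lipschitz, and $\Lip(P\circ h)\le(1+\eps)\Lambda$. Property (c) shows that $h$ is continuous at $x$. Property (d) then gives
\begin{equation}\label{local}
d_N(h(p),h(q))\le(1+\eps)\Lip(P\circ h)\,d_M(p,q)\qquad\text{for $p,q$ near $x$}.
\end{equation}
Thus $h$ is locally Lipschitz, and Lemma \ref{basic}(iii) yields $\Lip(h)\le(1+\eps)^2\Lambda$. Since $\eps$ is arbitrary and $\Lambda\le\Lip(h)$, we obtain \eqref{lambda}.

By (b), $dP(y)$ has a bounded linear left inverse $\pi:E\to T_yN$. By the inverse function theorem, $\psi=\pi\circ P$ is a $C^k$ chart near $y$. Since $\xi\circ\psi\circ h$ is $C^k$ for every $\xi\in(T_yN)^*$, the map $h$ is weakly $C^k$.

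It remains to prove finiteness. If $N$ is embedded, the same $P$ serves at every point, so \eqref{local} and Lemma \ref{basic}(iii) suffice. Suppose now that $N$ satisfies (A) and that $h$ is a homeomorphism which is not Lipschitz. For each $n$ there is $x_n\in M$ such that $h$ is not $n$-Lipschitz on any neighborhood of $x_n$. As $h$ is locally Lipschitz, $(x_n)$ has no convergent subsequence, and neither has the sequence $y_n=h(x_n)$. After passing to a subsequence, we can choose pairwise disjoint open balls $B_n$ centered at $y_n$ with radii tending to $0$. They form a locally finite family.

Let $P_n$ be given by Lemma \ref{charts} at $y_n$ with $\eps=1$, bounded by $1$ and supported in $B_n$. By (d), there are $p_n,q_n\in h^{-1}(B_n)$ and a functional $e_n^*$ of norm one such that
\[
n\,d_M(p_n,q_n)<d_N(h(p_n),h(q_n))\le2\,e_n^*\big(P_n(h(p_n))-P_n(h(q_n))\big).
\]
The function $f=\sum_ne_n^*\circ P_n$ is $C^k$, with $|f|\le1$ and $\|df\|\le2$. But $\Lip(f\circ h)>n/2$ for every $n$, contrary to the hypothesis.
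\end{proof}

The last part of the proof is valid on all Finsler manifolds. For a bounded function $f$, put
\[
m(f)=\tfrac12(\sup f+\inf f),\qquad r(f)=\tfrac12(\sup f-\inf f).
\]
Then $\|f\|_\infty=r(f)+|m(f)|$, and therefore
\begin{equation}\label{line}
\|f+t\|_\nu=\nu\big(r(f)+|m(f)+t|,\ \Lip(f)\big)\qquad(f\in C_b^k(M),\ t\in\R).
\end{equation}
So along a line parallel to the constants, the norm depends on only three parameters. This property characterizes the constants.

\begin{lem}\label{constants}
Let $M$ be a $C^k$ Finsler manifold. A function $u\in C_b^k(M)$ is constant if and only if the set
\[
\Sigma(u)=\big\{(\|f+ju\|_\nu)_{j=1}^4:\ f\in C_b^k(M)\big\}
\]
has empty interior in $\R^4$.
\end{lem}

\begin{proof}
If $u$ is constant, then by \eqref{line} the set $\Sigma(u)$ lies in a Lipschitz image of $\R^3$, so it has measure zero.

Otherwise, choose $z\in M$ with $du(z)\ne0$. Then $s_0=u(z)$ is an interior point of $u(M)$. Take $\delta>0$ such that $s_j=s_0+j\delta\in u(M)$ for $0\le j\le4$. The intervals $I_j=(s_j-\delta/2,s_j+\delta/2)$ are disjoint. The function $q(s)=-(s-s_0)^2/(2\delta)$ satisfies
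\[
q(s)+js=c_j-\frac{(s-s_j)^2}{2\delta}
\]
for suitable constants $c_j$. For $1\le j\le4$, let $\beta_j:\R\to[0,1]$ be a $C^\infty$ function supported in $I_j$ with $\beta_j(s_j)=1$. Let $R>0$, and let $\omega$ be a $C^\infty$ function supported in $I_0$ with $|\omega|\le\delta/8$; both are specified below. For $a\in[0,\delta/8]^4$ define
\[
f_a=\Big(R+q+\omega+\sum_{i=1}^4a_i\beta_i\Big)\circ u\in C_b^k(M).
\]
Fix $j\in\{1,2,3,4\}$. Where $u\notin I_j$, we have $f_a+ju\le R+c_j$. Where $u\in I_j$, we have $f_a+ju\le R+c_j+a_j$, with equality where $u=s_j$. Hence
\[
\sup(f_a+ju)=R+c_j+a_j.
\]

Where $u\notin I_0$, the norm of $d(f_a+ju)$ is at most a constant $C$ independent of $a$, $j$, $\omega$ and $R$. Where $u\in I_0$, we have
\[
d(f_a+ju)=\big(q'(u)+\omega'(u)+j\big)\,du,
\]
which involves neither $a$ nor $R$. Choose $\omega$ with $\omega'(s_0)\|du(z)\|>C$. Then $\|d(f_a+ju)(z)\|>C$, so $L_j=\Lip(f_a+ju)$ is independent of $a$ and $R$.

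Each function $\nu(\cdot,L_j)$ is convex and tends to infinity. We may therefore take $R$ so large that it is strictly increasing on $[R+c_j,\infty)$, and that all the functions $f_a+ju$ are positive. Then
\[
\|f_a+ju\|_\nu=\nu(R+c_j+a_j,L_j),
\]
and $\Sigma(u)$ contains a product of four nondegenerate intervals.
\end{proof}

The next result should be compared with the theorem of K. Jarosz \cite{Jarosz} on isometries of complex function algebras, in which $T1=1$ is a hypothesis.

\begin{prop}\label{mult}
Let $M$ and $N$ be arbitrary $C^k$ Finsler manifolds, and let $T:C_b^k(N)\to C_b^k(M)$ be a surjective linear $\|\cdot\|_\nu$-isometry. Then $T$ or $-T$ is an algebra isomorphism, and $\Lip(Tf)=\Lip(f)$ for all $f$.
\end{prop}

\begin{proof}
We have $\Sigma(T1)=\Sigma(1)$, so $T1$ is constant by Lemma \ref{constants}. Comparing norms gives $T1=\pm1$, and we may assume $T1=1$.

By \eqref{line}, the function $t\mapsto\|f+t\|_\nu$ is symmetric about $-m(f)$. It has no other center of symmetry, since it is not periodic. As $\|Tf+t\|_\nu=\|f+t\|_\nu$, we get $m(Tf)=m(f)$. We claim that, on either manifold,
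\begin{equation}\label{midrange}
r(g)=\sup_{f\in C_b^k}\big[m(f+g)+m(f-g)-2m(f)\big].
\end{equation}
The bracket is at most $r(g)$, because
\begin{align*}
\sup(f+g)+\sup(f-g)&\le2\sup f+2r(g),\\
\inf(f+g)+\inf(f-g)&\le2\inf f.
\end{align*}
Neither side of \eqref{midrange} changes when a constant is added to $g$, so assume $m(g)=0$. By connectedness, the range of $g$ is dense in $[-r(g),r(g)]$. For $f=Rg^2$ with $R>0$ we then have
\[
\sup(f\pm g)=\sup f+r(g),\qquad\inf f=0,\qquad\inf(f\pm g)\ge-\frac1{4R}.
\]
The bracket is thus at least $r(g)-1/(4R)$, which proves \eqref{midrange}.

It follows that $T$ preserves $r$, and hence the supremum norm. The uniform closures of $C_b^k(N)$ and $C_b^k(M)$ are isometrically isomorphic to algebras of the form $C(K)$, and $T$ extends to a unital linear isometry of one onto the other. By the Banach-Stone theorem, $T$ is multiplicative. The power series of the sine now gives $T(\sin g)=\sin(Tg)$ for all $g$.

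Finally, fix $f\in C_b^k(N)$ and $x\in M$. For $t>0$ put $g_t=t\sin\big((f-Tf(x))/t\big)$. Then $d(Tg_t)(x)=d(Tf)(x)$, so
\[
\nu\big(0,\|d(Tf)(x)\|\big)\le\|Tg_t\|_\nu=\|g_t\|_\nu\le\nu\big(t,\Lip(f)\big).
\]
Letting $t\to0$, we get $\Lip(Tf)\le\Lip(f)$. The same argument applies to $T^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $h$ is a bi-Lipschitz weak $C^k$ diffeomorphism, then $f\mapsto f\circ h$ is a ring isomorphism by Lemmas \ref{basic} and \ref{weak}. It preserves $\|f\|_\infty$, and it preserves $\Lip(f)$ if $h$ preserves distances. So the maps listed in (1) and (2) have the stated properties.

Let $T$ be a ring isomorphism. All points of $M$ and $N$ are smooth $G_\delta$ points, by (B) or by Lemma \ref{examples}. Proposition \ref{points} gives maps $h:M\to N$ and $\widetilde h:N\to M$ such that $Tf=f\circ h$ and $T^{-1}g=g\circ\widetilde h$. Both algebras separate points, so $\widetilde h=h^{-1}$. By Proposition \ref{regular}, $h$ and $h^{-1}$ are continuous and weakly $C^k$. They are therefore homeomorphisms, and the same proposition shows that they are Lipschitz. The formula for $\|T\|$ follows from \eqref{lambda}, since $T$ preserves the supremum norm and $T1=1$. This proves (1).

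Let $T$ be a surjective isometry. By the Mazur-Ulam theorem, which holds for all real normed spaces, $T-T(0)$ is linear. By Proposition \ref{mult}, there is $\alpha\in\{-1,1\}$ such that $\alpha(T-T(0))$ is an algebra isomorphism preserving Lipschitz constants. By (1), it is induced by a weak $C^k$ diffeomorphism $h$. Formula \eqref{lambda} gives $\Lip(h)\le1$ and $\Lip(h^{-1})\le1$, so $h$ preserves distances.
\end{proof}

\begin{rem}
The hypothesis on smooth $G_\delta$ points in (B) is used only to apply Proposition \ref{points}. Our argument does not cover pairs of embedded manifolds without such points.
\end{rem}

Here are some consequences, each valid for every absolute norm $\nu$. The first one covers the cases where weak smoothness is ordinary smoothness.

\begin{cor}
Let $M$ and $N$ be $C^k$ Finsler manifolds. Suppose that both have finite dimension, or that $k=\infty$ and each satisfies \textup{(A)} or \textup{(B)}. Then $C_b^k(M)$ and $C_b^k(N)$ are isometric if and only if $M$ and $N$ are $C^k$ equivalent. They are isomorphic as rings if and only if there is a bi-Lipschitz $C^k$ diffeomorphism of $M$ onto $N$.
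\end{cor}

The second one was obtained in \cite[Corollary 2.10]{JJS} for $k=1$, $U=X$, $V=Y$ and isometric algebra isomorphisms, when both spaces are weakly compactly generated and have $C^1$ bump functions.

\begin{cor}
Let $X$ and $Y$ be Banach spaces, each of which has a Lipschitz $C^k$ bump function or a bounded linear injection into some $c_0(\Gamma)$. Let $U\subset X$ and $V\subset Y$ be nonempty connected open sets. Then $C_b^k(U)$ and $C_b^k(V)$ are isometric if and only if some affine isometry of $X$ onto $Y$ maps $U$ onto $V$. When $V=Y$, no hypothesis on $Y$ is needed.
\end{cor}

\begin{proof}
Sufficiency is clear. If the function spaces are isometric, Theorem \ref{main} gives an isometry $h$ of $(U,d_U)$ onto $(V,d_V)$. Small balls for these distances are norm balls, on which the distance is that of the norm. By Mankiewicz's theorem \cite{Man}, a surjective isometry between connected open subsets of normed spaces extends to a surjective affine isometry of the spaces. So $h$ agrees near each point with such an affine map. By connectedness, this map does not depend on the point.

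Now let $V=Y$ be an arbitrary Banach space. By the Mazur-Ulam theorem and Proposition \ref{mult}, the two rings are isomorphic. By Proposition \ref{points}, $Y$ has a smooth $G_\delta$ point. By translation $Y$ satisfies (B), and the preceding argument applies.
\end{proof}

\section{Optimality of the Theorem}

We first show that (A) is the exact condition on the model space.

\begin{thm}\label{iff}
For a Banach space $X$, $1\le k\le\infty$ and an absolute norm $\nu$, the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ has a Lipschitz $C^k$ bump function.
\item[(ii)] Any two $C^k$ Finsler manifolds $M$ and $N$ modeled on $X$, for which $C_b^k(M)$ and $C_b^k(N)$ are isometric, are weakly $C^k$ equivalent.
\item[(iii)] Every complete $C^k$ Finsler manifold $M$ modeled on $X$, for which the algebras $C_b^k(M)$ and $C_b^k(X)$ are isometrically isomorphic, is bi-Lipschitz homeomorphic to $X$.
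\end{enumerate}
\end{thm}

The proof uses the maximum principle obeyed by smooth functions on a space without bumps, an idea which goes back to \cite{BF}.

\begin{proof}
Theorem \ref{main} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. Suppose that (i) fails. Then $X$ has infinite dimension. Fix a unit vector $e$, put $a_n=10ne$ and $B_n=B(a_n,2)$, and define
\[
\lambda(x)=1+\sum_{n=1}^\infty n\max\{0,\,2-\|x-a_n\|\}.
\]
Let $M$ be the manifold $X$ with the norms $\|v\|_x=\lambda(x)\|v\|$. Since $\lambda$ is continuous and $\lambda\ge1$, this is a complete Finsler manifold. Observe that $\lambda=1$ on each shell $A_n=\{x:2\le\|x-a_n\|\le6\}$. All balls below refer to the norm of $X$.

We claim that $C_b^k(M)=C_b^k(X)$, with the same Lipschitz constants. Since $\lambda\ge1$, it is enough to take $f\in C^k(X)$ with $\|f'\|\le L\lambda$ and to prove that $\|f'\|\le L$ on each $B_n$. Fix $n$ and a vector $v$ with $\|v\|\le1$, and put
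\[
g(x)=f(x+v)-f(x)-L\|v\|,\qquad x\in B(a_n,5).
\]
This function is $C^k$ and has bounded derivative. If $3\le\|x-a_n\|<5$, the segment $[x,x+v]$ lies in $A_n$, and so $g(x)\le0$. Let $\theta$ be a Lipschitz $C^\infty$ function on $\R$ with zero set $(-\infty,0]$. Then $\theta\circ g$, extended by zero, is a Lipschitz $C^k$ function on $X$ with bounded support. It must vanish identically. Hence $g\le0$ on $B_n$ for every such $v$, and the claim follows.

Next we show that the sphere $S_n=\partial B_n$ has $d_M$-diameter at most $12$. Given $p,q\in S_n$, choose functionals $\xi,\eta$ of norm one with $\xi(p-a_n)=\eta(q-a_n)=2$. Choose $w\in\ker\xi\cap\ker\eta$ with $\|w\|=4$. The polygonal path with vertices $p$, $p+w$, $q+w$, $q$ lies in $A_n$ and has length at most $12$.

Suppose that $F:M\to X$ is a bijection such that $F$ and $F^{-1}$ are $K$-Lipschitz. Then $F(B_n)$ is a bounded open set with boundary $F(S_n)$. Hence $F(a_n)$ lies on a segment with endpoints in $F(S_n)$, whose length is at most $12K$. It follows that $d_M(a_n,S_n)\le12K^2$ for all $n$. But $\lambda\ge n$ on $B(a_n,1)$, so $d_M(a_n,S_n)\ge n$. Thus (iii) fails.
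\end{proof}

Finally, one may ask whether the isometry in Theorem \ref{main} is always of class $C^k$; compare \cite[Remark 2.6]{JJS}. For finite $k$ it is not, and $C_b^k(M)$ does not determine $M$ up to $C^k$ equivalence. For $k\ge2$ we adapt the shear in \cite[Section 1]{JJS}, which is based on \cite[Example 3.9]{GL}. For $k=1$ we use a sequence of slow spirals, in the spirit of the nondifferentiable isometry of E. Calabi and P. Hartman \cite{CH}.

\begin{prop}
Let $1\le k<\infty$. There is a complete Finsler manifold $M$, whose underlying manifold is $\ell_2$ and whose tangent norms are Hilbertian, which is weakly $C^k$ equivalent to $\ell_2$ but not $C^k$ equivalent to it.
\end{prop}

\begin{proof}
It suffices to construct $M$ and a weak $C^k$ Finsler isometry $h:M\to\ell_2$ which is not $C^k$. Indeed, $M$ is then complete. If $g:M\to\ell_2$ were a $C^k$ Finsler isometry, then $h\circ g^{-1}$ would be affine by the Mazur-Ulam theorem, and $h$ would be $C^k$. Let $(e_n)$ denote the unit vectors.

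\emph{Case $k\ge2$.} Take a nonzero $C^\infty$ function $\beta$ supported in $(1,2)$, and put
\[
\gamma(t)=\sum_{n\ge2}2^{-nk}\beta(2^nt)\,e_n,\qquad h(x)=x+\gamma(x_1).
\]
The series converges uniformly together with its derivatives of order less than $k$. For $a\in\ell_2$, the series $\sum a_n\beta^{(k)}(2^nt)$ also converges uniformly, since $a_n\to0$ and the supports are disjoint. So $\gamma$ is Lipschitz, $C^1$ and weakly $C^k$. It is not $C^k$, because $\|\gamma^{(k)}(t)\|$ has no limit as $t\to0^+$. Since $h^{-1}(x)=x-\gamma(x_1)$, the map $h$ is a $C^1$ diffeomorphism and a weak $C^k$ diffeomorphism, and it is not $C^k$. The norms $\|v\|_x=\|h'(x)v\|$ define the required manifold $M$.

\emph{Case $k=1$.} Identify $\ell_2$ with the real Hilbert space of square-summable complex sequences. Since $\int_0^{1/n}dt/t=\infty$, there is a $C^\infty$ function $\theta_n:[0,\infty)\to\R$ which vanishes near $0$, equals $\pi$ on $[1/n,\infty)$, and satisfies $|t\theta_n'(t)|\le1/n$. The diffeomorphism $h_n(w)=e^{i\theta_n(|w|)}w$ of $\mathbb C$ has derivative $e^{i\theta_n(|w|)}(I+S_n(w))$, where $S_n(0)=0$ and
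\[
S_n(w)v=i\,\theta_n'(|w|)\operatorname{Re}(\overline wv)\,\frac{w}{|w|}\qquad(w\ne0).
\]
We have $\|S_n(w)\|\le1/n$ and $S_n(w)^2=0$. Hence the block diagonal operator $S(x)=\bigoplus_nS_n(x_n)$ depends continuously on $x$ in the operator norm, and $I+S(x)$ has inverse $I-S(x)$. The norms $\|v\|_x=\|v+S(x)v\|$ therefore define a Finsler manifold $M$.

Put $h(x)=(h_n(x_n))_n$. This map is a $2$-Lipschitz bijection of $\ell_2$, and its inverse is obtained by changing the sign of each $\theta_n$. For finitely supported $a$, the function $\langle h(\cdot),a\rangle$ is $C^1$, with derivative bounded by $2\|a\|$. By density, it is $C^1$ for every $a\in\ell_2$. The same holds for $h^{-1}$, so $h$ is a weak $C^1$ diffeomorphism.

Let $c=(c_n):[0,1]\to\ell_2$ be a $C^1$ path. We have $|(h_n\circ c_n)'|\le2|c_n'|$, and the tails of $\sum|c_n'|^2$ tend to zero uniformly, since $c'$ has compact range. So $h\circ c$ is a $C^1$ path, and
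\[
\|(h\circ c)'(t)\|=\|c'(t)\|_{c(t)}.
\]
In the same way, $h^{-1}$ maps $C^1$ paths to $C^1$ paths. Thus $h:M\to\ell_2$ induces a length-preserving bijection between piecewise $C^1$ paths, and so it preserves distances.

For finitely supported $v$ we have $h(tv)=tv$ when $t$ is small. Hence the derivative of $h$ at $0$ could only be the identity. But $h(e_n/n)=-e_n/n$ for all $n$, so $h$ is not Fr\'echet differentiable at $0$.
\end{proof}

\end{document}
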